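\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P^3}
\newcommand{\PSL}{PSL_2(\C)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lab}{\mathcal{L}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\bdry}{\partial}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{Essential Edges and the Solvability of the\\ Hyperbolic Gluing Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution to the hyperbolic gluing equations in any non-zero ring, commutative or not, is shown to force all edges of an ideal triangulation to be essential. Conversely, if an orientable 3--manifold with sphere and torus ends has an ideal triangulation with essential edges, then it has one with a complex solution. Exactly eight such manifolds have neither. This answers a question and settles a conjecture of Luo. The converse fails for a single end of any genus at least two.
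\end{abstract}


\section{Introduction}

Segerman and Tillmann \cite{st} prove that the edges of an ideal triangulation are essential whenever Thurston's hyperbolic gluing equations have a complex solution. Luo \cite{luo} extends this to solutions in a commutative ring. He also formulates the equations over an arbitrary ring, with matrix algebras in mind, and leaves open whether the theorem survives there. (A different non-commutative system is studied by Morvan \cite{mor}.) Our first result is that it does. Throughout, $N$ denotes a connected, non-compact, topologically finite, oriented 3--manifold. The remaining definitions are in Section~\ref{sec:rings}.

\begin{thm}\label{thm:ring}
Suppose that the hyperbolic gluing equations of an ideal triangulation of $N$ have a solution in a non-zero ring $R,$ not necessarily commutative. Then every edge is essential. Moreover, there is a representation $\rho\co\pi_1(N)\to GL_3(R)$ such that $\rho(\gamma)\neq 1$ whenever $\gamma$ takes one ideal endpoint of an edge in $\til{N}$ to the other.
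\end{thm}

Most of this paper concerns the converse. For a fixed triangulation it holds in hyperbolic manifolds (see Luo, Tillmann and Yang \cite{lty} for the closed case), but not in general (Section~\ref{sec:quaternion}). One should therefore ask whether a manifold having a triangulation with essential edges also has one with a solution. Triangulations with essential edges are constructed under various hypotheses by Hodgson, Rubinstein, Segerman and Tillmann \cite{hrst}. Kalelkar, Schleimer and Segerman \cite{kss} determine when they exist if $\pi_1(N)$ is infinite. They also produce a triangulation with a solution if one is \emph{given} a representation into $\PSL$ and an equivariant choice of peripheral fixed points with infinitely many values. The next result assumes nothing about the fundamental group or its representations.

\begin{thm}\label{thm:converse}
If every end of $N$ has genus zero or one, then the following are equivalent.
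\begin{enumerate}
\item[(1)] The hyperbolic gluing equations of some ideal triangulation of $N$ have a solution in $\C.$
\item[(2)] The hyperbolic gluing equations of some ideal triangulation of $N$ have a solution in a non-zero ring.
\item[(3)] $N$ has an ideal triangulation in which all edges are essential.
\item[(4)] $N$ is not one of the following eight manifolds: $S^3$ minus one, two or three points; $\RP$ or $L(3,1)$ minus one point; the interior of $D^2\times S^1,$ of $T^2\times I,$ or of the orientable twisted $I$--bundle $K$ over the Klein bottle.
\end{enumerate}
The same is true, with no bound on the genera, if $N$ has at least three ends or has two ends of different genus.
\end{thm}

Luo conjectured that every closed, oriented 3--manifold other than $S^3$ has a one-vertex triangulation whose gluing equations can be solved in some commutative ring (Conjecture~2 in the arXiv version of \cite{luo}). The case of one spherical end shows that this is true with exactly two exceptions, and that the ring can always be taken to be $\C.$

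\begin{cor}\label{cor:luo}
A closed, connected, oriented 3--manifold has a one-vertex triangulation with a complex solution to the hyperbolic gluing equations if and only if it is not $S^3,$ $\RP$ or $L(3,1).$ No one-vertex triangulation of these three has a solution in any non-zero ring.
\end{cor}

Some hypothesis on the ends is needed in Theorem~\ref{thm:converse}:

\begin{thm}\label{thm:genus}
For every $g\ge 2$ there is a manifold $N$ with a single end, of genus $g,$ such that $N$ has an ideal triangulation with essential edges, but no ideal triangulation of $N$ has a solution to the hyperbolic gluing equations in a non-zero commutative ring.
\end{thm}

Thus the implication $(3)\Rightarrow(1)$ is decided for every list of genera of ends, except for exactly two ends of the same genus $g\ge 2.$ We leave that case open. We also do not know whether the manifolds in Theorem~\ref{thm:genus} admit non-commutative solutions.

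The proof of Theorem~\ref{thm:converse} has an algebraic half and a combinatorial half. The algebraic half finds a suitable representation, using the existence theorems of Zentner \cite{z} and of Ghosh, Sivek and Zentner \cite{gsz1, gsz2} for closed manifolds. This representation may have finite image, so \cite{kss} does not apply to it. The combinatorial half replaces the hypothesis of infinitely many labels in \cite{kss} by the best possible one.

\begin{thm}\label{thm:labels}
Let $L$ be an equivariant labelling of the ideal vertices of $\til{N}.$ Then $N$ has an $L$--essential ideal triangulation if and only if $L$ takes at least four values.
\end{thm}

\textbf{Outline:} Section~\ref{sec:rings} introduces labellings and the gluing equations over a ring, and proves Theorem~\ref{thm:ring}. Theorem~\ref{thm:labels} is proved in Section~\ref{sec:labels}, and Theorem~\ref{thm:converse} in Section~\ref{sec:points}. The counterexamples are collected in Section~\ref{sec:examples}.


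\section{Gluing equations over a ring}
\label{sec:rings}


\subsection{Labellings and essential edges}

As in \cite{st}, we write $C\subset N\subset P$ for a compact core and the end-compactification of $N.$ So $P$ is obtained by coning off each component of $\bdry C,$ and an ideal triangulation of $N$ is a (possibly singular) triangulation of $P$ whose vertices are exactly the cone points. The \emph{genus} of an end is the genus of the corresponding component of $\bdry C.$ Coning off each boundary component of the universal cover $\til{C}$ gives a space $\til{P}.$ Its cone points are the \emph{ideal vertices} of $\til{N}.$ They form a set $\V$ on which $\pi_1(N)$ acts, and the stabilisers are the \emph{peripheral subgroups}.

An edge $e$ is \emph{essential} if the arc $e\cap C$ cannot be homotoped into $\bdry C$ with its endpoints fixed. Equivalently, the lifts of $e$ join distinct elements of $\V.$ Following \cite{kss}, a \emph{labelling} is an equivariant map $L\co\V\to\lab$ to a set with an action of $\pi_1(N).$ An ideal triangulation is \emph{$L$--essential} if the two ends of each edge of $\til{P}$ have different labels. In this case all edges are essential.


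\subsection{The equations}

Rings are associative and have an identity. The following definition is Luo's \cite{luo}. Mark the three pairs of opposite edges of each tetrahedron by $z, z', z'',$ in a cyclic order determined by the orientation.

\begin{defn}
A \emph{solution to the hyperbolic gluing equations in $R$} assigns to each tetrahedron an element $z\in R$ such that $z$ and $1-z$ are units, subject to the following condition. Put $z'=(1-z)^{-1}$ and $z''=1-z^{-1}.$ If $z_1,\ldots,z_n$ are the parameters met in cyclic order around an edge, then
\begin{equation}\label{eq:glue}
z_1z_2\cdots z_n=1 \qquad\text{and}\qquad z_n\cdots z_2z_1=1.
\end{equation}
\end{defn}


\subsection{The adjoint cocycle}

Truncate each tetrahedron at its vertices and along its edges, as in \cite{st}. The 24 corners of the resulting polyhedron correspond to the orderings $(i,j,k,l)$ of the four vertices: the corner lies near the vertex $i,$ near the edge $ij,$ and on the face $ijk.$ Call an edge of the polyhedron \emph{long}, \emph{middle} or \emph{short} according as it transposes the first two, the middle two or the last two entries.

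The core $C$ is the union of these polyhedra with one prism for each edge of the triangulation. The polyhedra are glued along hexagons made of long and middle edges. The two ends of a prism are polygons of short edges, and all edges in $\bdry C$ are middle or short.

There is a standard $PGL_2$--valued cocycle on this cell complex; see Garoufalidis, Goerner and Zickert \cite{ggz}. As $2\times 2$ matrices, its values satisfy the cocycle condition only up to scalars, which is of no use when scalars are not central. The adjoint representation removes the scalars, and it requires precisely the two equations~(\ref{eq:glue}).

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Number the vertices of each tetrahedron so that the edges $01,$ $02,$ $03$ are marked $z,$ $z',$ $z''.$ We first work with one tetrahedron over the field $\Q(t).$ Let $(p_0,p_1,p_2,p_3)=(\infty,0,1,t).$ For a corner $u=(i,j,k,l),$ let $g_u$ be the M\"obius transformation taking $(\infty,0,1)$ to $(p_i,p_j,p_k).$ Attach $g_u^{-1}g_{u'}$ to the edge from $u$ to $u'.$ The product along any closed edge path is then trivial. Long, middle and short edges carry, respectively,
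$$\zeta\mapsto 1/\zeta,\qquad \zeta\mapsto 1-\zeta,\qquad \zeta\mapsto s\zeta,$$
where $s=g_u^{-1}(p_l).$ If $u$ is an even ordering, then the cross-ratio $s$ equals $t,$ $(1-t)^{-1}$ or $1-t^{-1}$ according as $ij$ is marked $z,$ $z'$ or $z''.$

Let $PGL_2$ act by conjugation on the matrices of trace zero, with basis
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),$
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),$
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right).$
The three transformations become
$$\mathsf{A}=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
\mathsf{B}=\begin{pmatrix}-1&-2&1\\0&1&-1\\0&0&-1\end{pmatrix},\qquad
\mathsf{D}(s)=\begin{pmatrix}s&0&0\\0&1&0\\0&0&s^{-1}\end{pmatrix}.$$
These have entries in $\Z[t,t^{-1},(1-t)^{-1}].$ For each tetrahedron, the substitution $t\mapsto z$ is a homomorphism from this ring to $R.$ So each polyhedron carries a cocycle with values in $GL_3(R).$

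The matrices $\mathsf{A}$ and $\mathsf{B}$ are involutions which do not depend on $z,$ so the cocycles agree on glued hexagons. Now walk around one end of a prism. Each short edge changes the parity of the ordering, and so does each face pairing, since $N$ is oriented. We can thus choose the direction of travel so that every short edge starts at an even ordering. The product of the matrices is then
$$\mathsf{D}(z_1)\cdots\mathsf{D}(z_n)=\operatorname{diag}\big(z_1\cdots z_n,\;1,\;(z_n\cdots z_1)^{-1}\big),$$
which is the identity by (\ref{eq:glue}). Hence we have a cocycle on all of $C.$

Since $\til{C}$ is simply connected, there is a map $h$ from its 0--cells to $GL_3(R)$ such that an edge from $u$ to $u'$ carries $h(u)^{-1}h(u').$ For $\gamma\in\pi_1(N),$ the matrix $\rho(\gamma)=h(\gamma u)h(u)^{-1}$ does not depend on $u,$ and $\rho$ is a homomorphism. Let $e_1,e_2,e_3$ be the standard basis of the right module $R^3.$ Both $\mathsf{B}$ and $\mathsf{D}(s)$ map $e_1R$ onto itself, so the submodule $h(u)e_1R$ is constant on each component of $\bdry\til{C}.$ This defines a $\rho$--equivariant labelling of $\V$ by submodules of $R^3.$

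Each edge of $\til{P}$ is parallel to a long edge, starting at some corner $u.$ Its ends therefore have the labels $h(u)e_1R$ and $h(u)\mathsf{A}e_1R=h(u)e_3R.$ These differ because $R\neq 0.$ Both assertions follow.
\end{proof}


\subsection{Anchorings}

Let $k$ be a field. An \emph{anchoring} over $k$ is a representation $\rho\co\pi_1(N)\to PGL_2(k)$ together with a $\rho$--equivariant labelling $L\co\V\to k\cup\{\infty\}.$ To specify $L,$ one chooses for each component of $\bdry C$ an \emph{anchor}, that is, a point fixed by the image of a corresponding peripheral subgroup. The values of $L$ are the points in the orbits of the anchors. For $k=\C,$ the terminology and the next lemma can be found in \cite{kss}.

\begin{lem}\label{lem:anchor}
The hyperbolic gluing equations of an ideal triangulation have a solution in $k$ if and only if the triangulation is $L$--essential for some anchoring $(\rho,L)$ over $k.$
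\end{lem}

\begin{proof}
The adjoint representation of $PGL_2(k)$ is faithful. So a solution gives, as above, a cocycle and a map $h$ with values in $PGL_2(k),$ and we use the labels $h(u)(\infty).$ Conversely, given $L,$ assign to each tetrahedron the cross-ratios of the four labels of one of its lifts. If the ends of an edge are moved to $\infty$ and $0,$ then the parameters around it are the successive ratios of a cyclic sequence in $k\setminus\{0\}.$ Their product is $1.$
\end{proof}


\section{Four labels suffice}
\label{sec:labels}

The condition in Theorem~\ref{thm:labels} is necessary because a tetrahedron has four vertices. For sufficiency, we may assume that $L\co\V\to\lab$ is onto and that $|\lab|\ge 4.$

We temporarily allow triangulations of $P$ to have \emph{extra} vertices besides the cone points. A \emph{colouring} of such a triangulation is an equivariant map from the vertices of $\til{P}$ to $\lab$ which extends $L.$ An edge or triangle is \emph{bad} if all its vertices have the same colour; this depends only on its image in $P.$ The colouring is \emph{proper} if there are no bad edges. All modifications below are carried out equivariantly. Since $\pi_1(N)$ acts freely on the lifts of an extra vertex, the colour of one lift can be chosen at will.

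When there are exactly four colours, a proper colouring forces all edges to have even degree. Such triangulations with few vertices are studied by Rubinstein and Tillmann \cite{rt}. For four spherical ends and the trivial action on four labels, Theorem~\ref{thm:labels} is Pezzana's theorem on the existence of crystallisations \cite{pez}.


\subsection{Adding vertices}

The first step is an equivariant version of the extension of colourings in Izmestiev \cite{izm}.

\begin{lem}\label{lem:proper}
Some triangulation of $P$ has a proper colouring.
\end{lem}

\begin{proof}
Start with a simplicial triangulation of $P$ and any colouring. The two tetrahedra containing a bad triangle use at most three colours. Perform a stellar subdivision at the triangle, and give the new vertex a colour they do not use. This creates no bad edges, so repeating it removes all bad triangles. The triangulation is still simplicial. In particular:
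\begin{itemize}
\item[$(*)$] there are no bad triangles, and each bad edge of $P$ has degree at least three and occurs at most once in each tetrahedron.
\end{itemize}

We remove the bad edges one at a time, maintaining $(*).$ Let $e$ be a bad edge of $\til{P},$ with colour $x.$ The tetrahedra around $e$ have distinct images in $P.$ Up to identifications on the boundary they form a join $e*\Lambda,$ where $\Lambda$ is a polygon with no vertex of colour $x.$

Triangulate a disc $D$ with boundary $\Lambda$ as follows. On each bad side of $\Lambda$ erect a triangle, whose new vertex has a colour different from $x$ and from that of the side. What remains is a polygon with no bad sides. As long as it has more than three sides and has three consecutive vertices of distinct colours, cut off the triangle they span. This process ends with a triangle, or with a polygon whose vertices alternate between two colours. In the latter case, cone the polygon to a new vertex whose colour differs from these two and from $x.$

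No interior edge of $D$ is bad, and each triangle of $D$ has at most one bad side. Replace $e*\Lambda$ by the ball $\bdry e*D,$ which has the same boundary. This removes $e,$ creates no bad edge, and lowers the degree of no other bad edge. Each new tetrahedron has at most one bad edge, so $(*)$ still holds.
\end{proof}


\subsection{Spines and the lune move}

The 2--skeleton $F$ of the cell decomposition dual to a triangulation of $P$ is a special spine of $C$ with a ball removed around each extra vertex. It consists of true vertices, triple lines and 2--cells. Conversely, a simple spine of a punctured copy of $C$ is dual to a triangulation of $P,$ provided that it has a true vertex and all its 2--strata are open discs; see Matveev \cite[Section~1.1]{mat}.

The components of $\til{C}\setminus\til{F}$ are called \emph{regions}. \emph{Ball regions} correspond to extra vertices and \emph{collar regions} to ideal vertices. A colouring is proper exactly when the regions on the two sides of each 2--cell have different colours. In that case, the regions meeting at any point of $\til{F}$ have distinct colours, so regions of the same colour have disjoint closures.

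Let $\beta$ be an arc across a 2--cell $f$ of $\til{F},$ with its ends on triple lines, whose projection to $F$ is embedded. Let $a$ and $b$ be the regions on the two sides of $f.$ Let $v$ be the third region at the initial point of $\beta,$ and $d$ the third region at its terminal point. The \emph{lune move}, or 0--2 move, \emph{pushes $v$ into $d$ along $\beta$}: it adds to $v$ a thin regular neighbourhood $U$ of $\beta.$ This cuts $f$ in two and creates a bigon between $v$ and $d$ at the tip of $U.$ The other two cells at the initial point are lengthened by strips along $U,$ and the other two cells at the terminal point are indented. So the spine remains special and the regions keep their types. A proper colouring remains proper if $v$ and $d$ have different colours.


\subsection{Removing vertices}

We push a ball region through the spine until it reaches a collar region of its own colour. This is the idea of the \emph{snakes} of \cite{kss}. The minimality argument below makes it work without a supply of unused labels.

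\begin{proof}[Proof of Theorem~\ref{thm:labels}]
By Lemma~\ref{lem:proper}, there are properly coloured triangulations. Consider those with the least number of extra vertices, and suppose for contradiction that this number is positive.

A \emph{route} is a path in $\til{F}$ from the frontier of a ball region to the frontier of a collar region of the same colour, whose projection to $F$ is in general position. That is, the projection misses the true vertices, meets the triple lines transversely in finitely many points, and is injective apart from finitely many transverse double points in the 2--cells. Routes exist because $\til{F}$ is connected and $L$ is onto. The \emph{complexity} of a route is the pair
$$(\text{number of double points of the projection},\ \text{number of points on triple lines}),$$
ordered lexicographically. Choose the spine, the colouring and a route $\alpha$ so that the complexity is least.

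Let $x$ be the colour of the two regions joined by $\alpha.$ Stop $\alpha$ when it first meets a closed collar region of colour $x,$ and start it at the last earlier time when it meets a closed ball region $v$ of colour $x.$ This does not increase the complexity. Now the ends of $\alpha$ lie on triple lines, and its interior misses all closed regions of colour $x.$

Let $\beta$ be the initial segment of $\alpha$ up to the next point on a triple line. It runs across a 2--cell $f$ which is not in the frontier of $v.$ It has no self-crossing, as otherwise we could cut out a loop and lower the complexity. Since the interior of $f$ projects injectively, the projection of $\beta$ is embedded. Name the regions $a,$ $b$ and $d$ as above.

\emph{Case 1: $\beta\neq\alpha.$} Then $d$ does not have colour $x,$ so pushing $v$ into $d$ along $\beta$ keeps the colouring proper. Delete the initial component of $\alpha\cap U$ from $\alpha.$ The remaining path starts on the frontier of the enlarged region $v.$ It passes through the translates of $U$ in short transverse arcs, one for each double point on the projection of $\beta.$ Replace each short arc by an arc going around the frontier of that translate of $U.$

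The result is a route in the new spine. It has lost the double points on the projection of $\beta$ and gained no others. If there were none to lose, then it has one point fewer on the triple lines. Either way the complexity has dropped, a contradiction.

\emph{Case 2: $\beta=\alpha.$} Then $d$ is a collar region of colour $x.$ We will merge $v$ with $d,$ after a preliminary move which ensures that the result is special.

Take a true vertex at one end of the triple line on which $\beta$ starts, and let $a,b,v,c$ be the regions there. Push $a$ into $v$ along a short arc which cuts off the corner, at this vertex, of the 2--cell between $b$ and $c.$ The colouring stays proper. The move creates a bigon $D$ between $a$ and $v,$ and one side of $D$ lies in the boundary of the lengthened cell $f.$ Replace $\beta$ by an embedded arc across $f$ from this side of $D$ to the old terminal point.

Now push $v$ into $d$ along $\beta,$ and delete the interior of the new bigon between $v$ and $d.$ Its two vertices become triple points and its two sides become non-singular. In $C,$ a ball has been joined to a collar along a disc, which gives a collar. So we have a simple spine of $C$ with one puncture fewer. It has a true vertex and inherits a proper colouring.

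It remains to check that the 2--strata are discs. Along one side of the deleted bigon, the lengthened cell $D$ has been joined to a cell $f_{ad}$ between $a$ and $d.$ Along the other side, a cell $f_{bv}$ between $b$ and $v$ has been joined to a cell $f_{bd}$ between $b$ and $d.$ Consider the images of these four cells in $C.$ The image of $D$ differs from the other three, since they come from cells that existed before the preliminary move. The images of $f_{bv}$ and $f_{bd}$ differ, since they have different numbers of sides facing collar regions. So open discs have been joined along two boundary arcs in the pattern of a forest, and all 2--strata are open discs. The dual triangulation is properly coloured and has fewer extra vertices, a contradiction.

Hence some properly coloured triangulation has no extra vertices. It is an $L$--essential ideal triangulation of $N.$
\end{proof}


\section{Finding four points at infinity}
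\label{sec:points}

In this section anchorings are over $\C,$ and homology has integer coefficients unless stated otherwise. A compact, connected, orientable 3--manifold with non-empty boundary is called \emph{ample} if it has an anchoring with at least four values. By Theorem~\ref{thm:labels} and Lemma~\ref{lem:anchor}, statement (1) of Theorem~\ref{thm:converse} holds exactly when $C$ is ample. The Dehn filling of $C$ along a slope $\gamma$ is written $C(\gamma).$


\subsection{Tools}

Besides geometrisation and Thurston's hyperbolic Dehn filling theorem, we use the following results.

\begin{itemize}
\item[(A)] Let $M$ be a closed, orientable 3--manifold which is neither $S^3$ nor a lens space. If $H_1(M)$ is trivial, $\Z/2,$ $(\Z/3)^r$ or $\Z/4,$ then $\pi_1(M)$ has an irreducible representation into $SL_2(\C).$ See Zentner \cite[Theorem~9.4]{z} and Ghosh, Sivek and Zentner \cite[Theorems~1.2 and~1.3]{gsz1}, \cite[Theorem~1.4]{gsz2}.
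\item[(B)] Let $C$ be irreducible and not Seifert fibred, with $\bdry C$ a torus. If two fillings of $C$ have cyclic fundamental group, then their slopes have intersection number at most one. This is the cyclic surgery theorem of Culler, Gordon, Luecke and Shalen \cite{cgls}.
\item[(C)] If a knot in a solid torus is not contained in a ball and has a non-trivial surgery yielding a solid torus, then it is a closed braid. See Gabai \cite[Theorem~1.1]{gab}.
\item[(D)] In an infinite sequence $M_1\to M_2\to\cdots$ of degree-one maps between closed, oriented Haken 3--manifolds, all but finitely many of the maps are homotopy equivalences. See Rong \cite[Theorem~3.9]{rong}.
\end{itemize}

The case $\Z/4$ of (A) is needed only in Lemma~\ref{lem:even}, and so not for Corollary~\ref{cor:luo}. We also need some elementary facts about the action of $\PSL$ on $\C\cup\{\infty\}.$ Recall that a cyclic subgroup has a fixed point, and that a countable subgroup has infinitely many free orbits.

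\begin{lem}\label{lem:mobius}
\begin{enumerate}
\item[(i)] A finitely generated abelian group has a representation into $\PSL$ whose image has at least four elements, unless it is $\Z/2$ or $(\Z/3)^r$ with $r\ge 0.$
\item[(ii)] If a subgroup of $\PSL$ has no fixed point and has an orbit with at most three points, then it has an abelian subgroup of index two.
\item[(iii)] Let $T$ be a boundary torus of a compact 3--manifold $W.$ Suppose that a representation $\pi_1(T)\to\PSL$ fixes a point $p$ and kills the kernel of $H_1(T)\to H_1(W).$ Then it extends to a representation of $\pi_1(W)$ which fixes $p.$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Any other such group maps onto $(\Z/2)^2$ or onto a cyclic group of order at least four.

(ii) If the orbit has two points, take the subgroup fixing both. If it has three, then the group is a non-cyclic subgroup of the symmetric group $S_3,$ and so equals $S_3.$

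(iii) An abelian group fixing $p$ lies in a subgroup which fixes $p$ and is isomorphic to $\C$ or $\C^*.$ These groups are divisible, so a homomorphism to one of them extends from the image of $H_1(T)$ to $H_1(W).$
\end{proof}


\subsection{First reductions}

\begin{lem}\label{lem:many}
The manifold $C$ is ample if $\bdry C$ has at least four components, or three components which are not all spheres, or two components of different genus.
\end{lem}

\begin{proof}
In the first case use the trivial representation and distinct anchors. In the other cases, let $S$ be a boundary component of least genus $g.$ The rank of $H^1(C)$ is at least the sum of the genera of the boundary components, which exceeds $2g.$ So some epimorphism $\pi_1(C)\to\Z$ kills $\pi_1(S).$ Let $\Z$ act by translations. Anchor $S$ at $0$ and the other components at $\infty.$
\end{proof}

\begin{lem}\label{lem:spheres}
Let $M\neq S^3$ be a closed, orientable 3--manifold. Then $\pi_1(M)$ has a non-trivial representation into $\PSL.$ The complement of $k\ge 1$ open balls in $M$ is ample, unless $k=1$ and $M$ is $\RP$ or $L(3,1).$
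\end{lem}

\begin{proof}
The fundamental groups of $\RP$ and $L(3,1)$ embed in $\PSL.$ For any other $M,$ Lemma~\ref{lem:mobius}(i) or (A) gives a representation whose image has at least four elements. Anchor the boundary spheres in $k$ different free orbits.
\end{proof}

Say that $C$ is of \emph{hyperbolic type} if its interior has a complete hyperbolic structure of finite volume, or if it is Seifert fibred over an orbifold of negative Euler characteristic. The only other orientable Seifert fibred manifolds with boundary are $D^2\times S^1,$ $T^2\times I$ and $K.$

\begin{lem}\label{lem:geometric}
Suppose that $\bdry C$ consists of tori. If $C$ is reducible or of hyperbolic type, then it is ample.
\end{lem}

\begin{proof}
If $C$ is reducible, write $C=C_1\#C_2$ with $\bdry C_1\neq\emptyset$ and $C_2\neq S^3.$ Let $\pi_1(C_1)$ act through an infinite cyclic group of translations, with all anchors at $\infty.$ If $C_2$ has boundary, treat it in the same way. If it is closed, take a non-trivial representation from Lemma~\ref{lem:spheres}. Conjugate the data for $C_2$ so that $\pi_1(C_2)$ moves $\infty.$ Under the free product, the orbit of $\infty$ contains a point of $\C$ and is therefore infinite.

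If $C$ is hyperbolic, use its holonomy. If it is Seifert fibred, use the holonomy of a complete hyperbolic structure of finite area on the interior of the base, with values in $PGL_2(\mathbb{R})\subset\PSL.$ In both cases the anchors are parabolic fixed points, and their orbits are infinite.
\end{proof}


\subsection{One boundary torus}

Suppose that $\bdry C$ is a torus, and put $Q(C)=H_1(C,\bdry C).$ This is the cokernel of $H_1(\bdry C)\to H_1(C).$ If it is finite, then duality gives
\begin{equation}\label{eq:dual}
H_2(C;\Q)=0\qquad\text{and}\qquad H_1(C)\cong\Z\oplus A\quad\text{with } A\cong Q(C).
\end{equation}
We write $\pi_1(K)=\langle a,\lambda\mid a\lambda a^{-1}=\lambda^{-1}\rangle.$ The peripheral subgroup has basis $\phi=a^2$ and $\lambda.$ The torsion subgroup of $H_1(K)$ is generated by $\lambda,$ the kernel of $H_1(\bdry K)\to H_1(K)$ is generated by $2\lambda,$ and $Q(K)=\Z/2.$

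\begin{lem}\label{lem:odd}
If $Q(C)\not\cong\Z/2,$ then $C$ is ample or a solid torus.
\end{lem}

\begin{proof}
Suppose it is neither. By Lemma~\ref{lem:geometric}, $C$ is irreducible and not Seifert fibred. A representation which factors through $Q(C)$ can be anchored at any point. So $Q(C)\cong(\Z/3)^r$ with $r\ge 0,$ by Lemma~\ref{lem:mobius}(i).

Choose a basis $\mu,\nu$ of $H_1(\bdry C)$ whose images in $\Z\oplus A$ are $(m,y)$ and $(0,y'),$ with $m>0.$ Then $|Q(C)|=m|A|/\operatorname{ord}(y'),$ so $m=\operatorname{ord}(y')\in\{1,3\}.$ If $m=3,$ then $(3,0)$ vanishes in $Q(C),$ so it is the image of some $\mu+j\nu.$ In that case we may assume that $y=0.$ In both cases $C(\mu)$ and $C(\mu+3\nu)$ have first homology $H_1(C)/\langle\mu\rangle,$ which is a possibly trivial sum of copies of $\Z/3.$

By (B), one of these two fillings has non-cyclic fundamental group. By (A), that group has a representation into $\PSL$ with no fixed point. The image has no subgroup of index two, so all orbits have at least four points, by Lemma~\ref{lem:mobius}(ii). The image of $\pi_1(\bdry C)$ is cyclic, so there is an anchor. Hence $C$ is ample, a contradiction.
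\end{proof}

In the remaining case an irreducible representation is not enough, since it may be dihedral. We combine (A) and (B) with an induction by pinching maps. This kind of induction, and the use of (D) to end it, are taken from \cite{gsz1}.

\begin{lem}\label{lem:even}
If $Q(C)\cong\Z/2,$ then $C$ is ample or homeomorphic to $K.$
\end{lem}

\begin{proof}
Let $C$ be a counterexample. By Lemma~\ref{lem:geometric} and geometrisation, $C$ is irreducible, is not Seifert fibred, and has a non-trivial JSJ decomposition. Every torus in $C$ separates, by (\ref{eq:dual}). So there is a JSJ piece $X$ whose boundary is a single JSJ torus $T.$ Write $C=X\cup_T Y,$ where $\bdry Y=T\cup\bdry C.$ By Lemma~\ref{lem:geometric}, $X$ is ample or homeomorphic to $K.$ By excision, $Q(X)\cong H_1(C,Y)$ is a quotient of $Q(C).$

\emph{Step 1: The map $H_1(T)\to H_1(Y)$ is not injective.}
Suppose that it is. By Lemma~\ref{lem:mobius}(iii), an anchoring of $X$ with anchor $p$ extends to an anchoring of $C$ with anchor $p.$ So $X$ is not ample, and $X=K.$ Let $B=H_1(Y,\bdry C).$ The Mayer--Vietoris sequence gives an exact sequence
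$$0\to B/\langle 2\lambda\rangle\to Q(C)\to Q(K)\to 0.$$
Hence $B$ is generated by $2\lambda.$ Since it contains $\lambda,$ it is cyclic of odd order $n.$

Consider the fillings $Y(\lambda)$ and $Y(\phi)$ along $T.$ A representation of $\pi_1(Y)$ which kills $\lambda$ extends over $K$: send $a$ to a square root of the image of $\phi.$ One which kills $\phi$ also extends: send $a$ to an involution conjugating the image of $\lambda$ to its inverse. Therefore neither filling is ample. For both, $Q$ is a quotient of $B,$ so both are solid tori by Lemma~\ref{lem:odd}. As $Y$ is irreducible, (C) shows that $Y$ is the exterior of a closed braid in $Y(\lambda),$ with meridian $\lambda.$ The number of strands is $|B|=n,$ and $n>1$ because $T$ is not boundary parallel.

Thus $\pi_1(Y)=F_n\rtimes\langle s\rangle,$ where $F_n$ is free on conjugates $x_1,\ldots,x_n$ of $\lambda^{\pm1},$ and $x_1\cdots x_n$ lies in a peripheral subgroup of $\bdry C.$ The character $\chi\co F_n\to\{\pm1\}$ with $\chi(x_i)=-1$ is invariant under conjugation by $s.$ So $s$ acts invertibly on the twisted cohomology $H^1(F_n;\C_\chi),$ which has dimension $n-1>0.$ Let $u$ be a cocycle representing an eigenvector. Then there are $c\in\C^*$ and $d\in\C$ with
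$$u(sxs^{-1})=c\,u(x)+(1-\chi(x))\,d\qquad\text{for all } x\in F_n.$$
This says precisely that
$$\rho(x)(\zeta)=\chi(x)\zeta+u(x),\qquad \rho(s)(\zeta)=c\zeta+d$$
defines a representation of $\pi_1(Y).$ It fixes $\infty$ and kills $\lambda^2,$ so it extends over $K$ by Lemma~\ref{lem:mobius}(iii).

Since $u$ is not a coboundary, the half-turns $\rho(x_i)$ do not all have the same centre. So the image contains a non-trivial translation. Since $n$ is odd, $\rho(x_1\cdots x_n)$ is a half-turn about a point $p\in\C.$ The peripheral subgroup containing $x_1\cdots x_n$ acts by affine maps commuting with this half-turn, and so it fixes $p.$ The orbit of $p$ is infinite, so $C$ is ample. This contradiction completes Step~1.

\emph{Step 2: The image of $H_1(X)$ in $H_1(C)$ is torsion, and $Q(X)=0.$}
The maps from $H_1(T;\Q)$ to $H_1(X;\Q)$ and to $H_1(Y;\Q)$ both have non-zero kernel. The kernels meet trivially because $H_2(C;\Q)=0.$ So they span, and $H_1(T;\Q)$ maps to zero in $H_1(C;\Q).$ As $Q(X)$ is finite, the first claim follows.

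An epimorphism $\pi_1(C)\to\Z$ therefore kills $\pi_1(X)$ and is onto on $\pi_1(Y).$ Use it to let $\pi_1(Y)$ act by translations. If $Q(X)=\Z/2,$ let $\pi_1(X)$ act through $Q(X)$ by $\zeta\mapsto 1/\zeta.$ Both actions are trivial on $\pi_1(T),$ so they combine to an action of $\pi_1(C)$ in which the anchor $\infty$ has infinite orbit. Hence $Q(X)=0.$

\emph{Step 3: Pinching $X$ gives another counterexample.}
By Step~2, $X$ is an integral homology solid torus. There is then a degree-one map $X\to D^2\times S^1$ which is a homeomorphism on the boundary: send a Seifert surface to a meridian disc and its complement to the complementary ball. Extending by the identity on $Y$ gives a degree-one map $C\to V,$ where $V$ is a filling of $Y$ along $T.$ On fundamental groups, this is the quotient which makes $\pi_1(X)$ abelian. It is not injective, since $T$ is incompressible in $C,$ and it induces an isomorphism on $H_1.$ It follows that $Q(V)\cong\Z/2$ and that $V$ is not ample.

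Suppose that $V=K,$ and now use $a,\lambda,\phi$ for this copy of $K.$ For each of the slopes $\gamma=\phi\pm\lambda,$ the group $\pi_1(V(\gamma))$ is cyclic of order four, generated by $a,$ with $\lambda=a^2.$ So $H_1(C(\gamma))\cong\Z/4.$ The two slopes have intersection number two. By (B) and (A), for one of them there is a representation $\rho\co\pi_1(C(\gamma))\to\PSL$ with no fixed point.

The image of $\pi_1(\bdry C)$ is cyclic, so there is an anchor. Its orbit has at most three points, because $C$ is not ample. By Lemma~\ref{lem:mobius}(ii), the image of $\rho$ has an abelian subgroup of index two. The resulting homomorphism $H_1(C)\to H_1(C(\gamma))\to\Z/2$ kills $\lambda,$ which generates the torsion of $H_1(C).$ By Step~2, it kills the image of $H_1(X).$ Hence $\rho(\pi_1(X))$ is abelian, and $\rho$ factors through the cyclic group $\pi_1(V(\gamma)).$ But then $\rho$ has a fixed point. So $V\neq K,$ and $V$ is a counterexample.

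Iterating gives an infinite sequence of counterexamples and degree-one maps between them. Each map is a homeomorphism on the boundary and is not injective on $\pi_1.$ The doubles of these manifolds are closed and Haken. A manifold is a retract of its double, so none of the doubled maps is injective on $\pi_1.$ This contradicts (D).
\end{proof}


\subsection{Conclusion of the proof}

\begin{lem}\label{lem:two}
If $\bdry C$ consists of two tori, then $C$ is ample or homeomorphic to $T^2\times I.$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:geometric}, we may assume that $C$ is irreducible. Suppose that $C\neq T^2\times I,$ and let $W$ be the JSJ piece containing a component $T$ of $\bdry C.$ It has at least two boundary components and is not a product, so it is of hyperbolic type. Some filling $W(\gamma)$ along $T$ is again of hyperbolic type. This follows from Thurston's theorem if $W$ is hyperbolic, and by adding a cone point of large order to the base otherwise.

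The boundary of $W(\gamma)$ is incompressible, so $\pi_1(W(\gamma))$ injects into $\pi_1(C(\gamma)).$ The latter thus contains a non-abelian free group, and $C(\gamma)$ is neither a solid torus nor $K.$ By Lemmas~\ref{lem:odd} and~\ref{lem:even}, it is ample. Pull its representation back to $\pi_1(C)$ and keep its anchor. The image of $\pi_1(T)$ is cyclic, so $T$ can be anchored too.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:luo}]
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:ring}. If (3) holds, then $|\V|\ge 4.$ For the eight listed manifolds $|\V|$ is, in order, $1,2,3,2,3,1,2,2.$ So (3) implies (4).

Assume (4). Under the hypotheses on the ends, either Lemma~\ref{lem:many} applies, or $\bdry C$ consists of at most three spheres, of one torus, or of two tori. Lemmas~\ref{lem:spheres}, \ref{lem:odd}, \ref{lem:even} and~\ref{lem:two} cover these cases, so $C$ is ample. Now Theorem~\ref{thm:labels} and Lemma~\ref{lem:anchor} give (1).

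The corollary follows because a one-vertex triangulation of a closed manifold is the same as an ideal triangulation of the complement of a point.
\end{proof}


\section{Where the converse fails}
\label{sec:examples}

We give two kinds of example. The first shows that Theorem~\ref{thm:converse} must allow a change of triangulation, and the second proves Theorem~\ref{thm:genus}. Both use the fact that a solution in a non-zero commutative ring gives one in a field, on dividing by a maximal ideal.


\subsection{Quaternionic space}
\label{sec:quaternion}

The elements of $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ are the vertices of a triangulation of $S^3$ with sixteen tetrahedra. Its quotient by left multiplication is a one-vertex triangulation of $S^3/Q_8$ with two tetrahedra, represented by $[1,i,j,k]$ and $[-1,i,j,k].$ Perform a 2--3 move on the face $[i,j,k].$ The new edge lifts to an edge from $1$ to $-1,$ so all edges are essential.

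Suppose that this triangulation has a solution in a non-zero ring. Each of the three tetrahedra meets the new edge once, and (\ref{eq:glue}) reads $z_1z_2z_3=1=z_3z_2z_1.$ Hence $z_1z_2=z_3^{-1}=z_2z_1,$ and all parameters lie in a commutative subring. By Lemma~\ref{lem:anchor}, there is a representation $\rho$ of $Q_8$ into $PGL_2$ of a field, which we may take to be algebraically closed, with $\rho(-1)\neq 1.$ Such a representation is faithful.

In characteristic two, $PGL_2$ has no elements of order four. In any other characteristic, $\rho(i)$ has two fixed points. Since $\rho(j)$ conjugates $\rho(i)$ to its inverse, it exchanges these points and so has order two. Both cases contradict faithfulness, so there is no solution in any non-zero ring.


\subsection{A curve on a handlebody}

Let $H$ be a handlebody of genus $g\ge 2,$ let $\Gamma=\pi_1(H),$ and let $\Gamma''$ be its second derived subgroup. A \emph{meridian} is an essential simple closed curve on $\bdry H$ which bounds a disc in $H.$ The next proof compares Dehn twists on the homology of an abelian cover, as in Suzuki's proof that the Magnus representation is not faithful \cite{suz}.

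\begin{lem}\label{lem:curve}
Some separating simple closed curve $w\subset\bdry H$ represents a non-trivial element of $\Gamma''.$
\end{lem}

\begin{proof}
It suffices to treat $g=2,$ since further 1--handles can be attached on one side of $w.$ Put $S=\bdry H.$ Curves below are essential, simple and closed, and are taken up to isotopy. In genus two, distinct separating curves intersect. The Dehn twist $\tau_c$ satisfies
\begin{equation}\label{eq:twist}
\big|\,i(\tau_c^n(\alpha),\beta)-|n|\,i(\alpha,c)\,i(c,\beta)\,\big|\le i(\alpha,\beta),
\end{equation}
where $i$ denotes geometric intersection number \cite[Proposition~3.4]{fm}.

Let $\Omega$ be the complement of the closure of the set of meridians in the space of projective measured foliations on $S.$ This open set is non-empty by Masur \cite{mas}. Every orbit of the mapping class group in that space is dense \cite[Expos\'e~6]{flp}, so $\Omega$ contains a separating curve $s.$ Let $m$ and $m'$ be distinct separating meridians. By (\ref{eq:twist}), the curves $\tau_s^k(m)$ converge to $s.$ So there is a power $\theta$ of $\tau_s$ with $\theta(m)\in\Omega.$ Put
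$$c_1=\theta(m)\in\Omega,\qquad c_2=\theta(\tau_{m'}(m)).$$
These are distinct separating curves.

Let $\widehat{H}\to H$ be the universal abelian cover, with boundary $\widehat{S}$ and deck group $\Z^2.$ A separating curve $c$ lifts to a closed curve $\hat{c}.$ The twist $\tau_c$ lifts to the simultaneous twist about all translates of $\hat{c},$ which acts on $H_1(\widehat{S})$ by
\begin{equation}\label{eq:lift}
y\mapsto y+\sum_{h\in\Z^2}\langle y,h\hat{c}\rangle\,h\hat{c}.
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the algebraic intersection number, and the sum is finite. Lifts of meridians bound discs in $\widehat{H},$ so any two have algebraic intersection number zero. By (\ref{eq:lift}), $m$ and $\tau_{m'}(m)$ have lifts which are homologous in $\widehat{S}.$ Since $\theta$ lifts, so do $c_1$ and $c_2.$ By (\ref{eq:lift}) again, the lifts of $\tau_{c_1}$ and $\tau_{c_2}$ act in the same way on $H_1(\widehat{S}).$

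Choose a separating meridian $w_0\neq c_2,$ and put $w_n=\tau_{c_1}^{n}\tau_{c_2}^{-n}(w_0).$ A lift of $w_n$ is homologous to a lift of $w_0,$ and so is null-homologous in $\widehat{H}.$ This means that $w_n$ lies in $\Gamma''.$ Two applications of (\ref{eq:twist}) give, for every curve $\beta,$
$$\lim_{n\to\infty}n^{-2}\,i(w_n,\beta)=i(w_0,c_2)\,i(c_2,c_1)\,i(c_1,\beta).$$
So $w_n$ converges projectively to $c_1\in\Omega,$ and is not a meridian for large $n.$ By Dehn's lemma it is then non-trivial in $\Gamma.$
\end{proof}


\subsection{Ends of higher genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $H$ and $w$ as in Lemma~\ref{lem:curve}, and let $E$ be the exterior of the trefoil knot. Glue an annular neighbourhood of $w$ in $\bdry H$ to an annular neighbourhood in $\bdry E$ of a meridian of the knot. Call the result $C,$ and let $N$ be its interior. Then $\bdry C$ is connected of genus $g,$ and
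$$\pi_1(C)=\Gamma*_{\langle w\rangle}\pi_1(E)=\big(\Gamma*_{\langle w\rangle}\pi_1(\bdry E)\big)*_{\pi_1(\bdry E)}\pi_1(E).$$

Let $G_1,G_2\subset\Gamma$ be the images of the fundamental groups of the two sides of $w$ in $\bdry H.$ They generate $\Gamma,$ and $w$ lies in the commutator subgroup of $G_1.$ In $\bdry C,$ the two sides are joined through the complementary annulus of $\bdry E.$ So a peripheral subgroup of $C$ is
$$G=\langle G_1,\ \ell G_2\ell^{-1}\rangle$$
for some $\ell\in\pi_1(\bdry E).$ In particular, $\ell$ commutes with $w.$

The group $G$ lies in $\Gamma*_{\langle w\rangle}\pi_1(\bdry E),$ which meets $\pi_1(E)$ in the infinite-index subgroup $\pi_1(\bdry E).$ Hence $G$ has infinite index, and $\V$ is infinite. Applying Theorem~\ref{thm:labels} to the identity labelling gives an ideal triangulation of $N$ with essential edges.

Now let $(\rho,L)$ be an anchoring over any field, normalised so that $G$ has anchor $\infty.$ Then $\rho(G_1)$ consists of affine maps, so $\rho(w)$ is a translation. Suppose that $\rho(w)\neq 1.$ Its only fixed point is $\infty,$ so $\rho(\ell)$ fixes $\infty.$ Then so does $\rho(G_2),$ and $\rho(\Gamma)$ lies in the affine group. That group is metabelian and $w\in\Gamma'',$ so $\rho(w)=1$ after all.

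A meridian normally generates a knot group, so $\rho$ is trivial on $\pi_1(E).$ In particular $\rho(\ell)=1,$ and the whole image of $\rho$ equals $\rho(G)$ and fixes $\infty.$ Thus $L$ is constant. By Lemma~\ref{lem:anchor}, no ideal triangulation of $N$ has a solution in a field, and hence none has a solution in a non-zero commutative ring.
\end{proof}


\end{document}
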